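\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}

\title[A Positive Mass Theorem without Asymptotic Flatness]{A Positive Mass Theorem without Asymptotic Flatness for Causal Variational Principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Remark}[Def]{Remark}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\QEDrem}{\ \hfill $\Diamond$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathscr{G}}
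\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mtot}{\mathfrak{M}^{\rm tot}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tl}{\tilde{\ell}}
\newcommand{\tN}{\tilde{N}}
\newcommand{\tO}{\tilde{\Omega}}
\newcommand{\bchi}{\bar{\chi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
A positive mass theorem for causal variational principles is proved in which all structural assumptions concern the vacuum. The gravitating measure may be any solution of the scalar Euler-Lagrange equation whose total mass is defined. For Lagrangians of short range, the large-scale geometries on which such a theorem holds are characterized. For general vacua they are the recurrent ones. For stable, non-degenerate vacua of subexponential growth they are the $q$-parabolic ones, with an explicit exponent~$q$. In all remaining cases, minimizers of negative mass are constructed. Moreover, the case of zero mass is analyzed, and the total mass is recovered from a monotone quasilocal mass.
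\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
In the theory of {\em causal fermion systems}, spacetime and the fields in it are encoded in a single measure, which is required to minimize an action. {\em Causal variational principles}~\cite{continuum} isolate the mathematical structure of this problem. On a manifold~$\G$ with a symmetric Lagrangian~$\L \geq 0$, one minimizes
\[ \mathcal{S}(\mu) = \int_\G d\mu(x) \int_\G d\mu(y)\: \L(x,y) \]
among measures of the same total volume. In the static situation considered here, $N := \supp \mu$ plays the role of space.

Finster and Platzer~\cite{pmt} defined the {\em total mass} of a measure~$\tmu$ with support~$\tN$ relative to a vacuum~$\mu$ by
\beq \label{massdef}
\begin{split}
\Mtot = \lim_{\Omega \nearrow N,\; \tO \nearrow \tN} \bigg( &\int_{\tO} d\tmu(x) \int_{N \setminus \Omega} d\mu(y)\: \L(x,y) \\
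&- \int_{\Omega} d\mu(x) \int_{\tN \setminus \tO} d\tmu(y)\: \L(x,y) - \s \big( \tmu(\tO) - \mu(\Omega) \big) \bigg) ,
\end{split}
\eeq
where~$\s$ is the Lagrange multiplier of the volume constraint. The limit exists under an integrability condition, in which case the measures are called {\em asymptotically close}. In~\cite{pmt}, positivity is derived from a local energy condition. Finster and Kamran~\cite{fk} found that the minimality of~$\mu$ can be used instead. Their positive mass theorem~\cite[Theorem~4.1]{fk} concerns measures~$\tmu$ which satisfy the scalar Euler-Lagrange (EL) equation and are {\em asymptotically flat}. This means that~$\tmu$ is a smooth deformation of~$\mu$ which tends to the identity so fast that the surface layer integrals in~\eqref{massdef} can be linearized. Thus the mass is defined for very general measures, whereas its sign has been studied only for those which are small perturbations of the vacuum near infinity.

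This paper addresses the question whether the total mass is non-negative {\em whenever it is defined}. Accordingly, we say that a minimizer~$\mu$ has the {\em positive mass property} if~$\Mtot \geq 0$ for every asymptotically close solution~$\tmu$ of the scalar EL equation. No decay rate is prescribed, $\tN$ need not be a manifold, and no mapping from~$N$ to~$\tN$ is given.

The answer depends on the large-scale geometry of the vacuum, which we describe by a graph~$X$ (for~$N = \R^k$ one takes~$X = \Z^k$). For Lagrangians of short range we obtain two characterizations.
\begin{itemize}[leftmargin=2.5em]
\item[(I)] {\em All vacua modelled on~$X$ have the positive mass property if and only if~$X$ is recurrent} (Theorems~\ref{thmrec} and~\ref{thmneg}).
\end{itemize}
In three dimensions, some condition on the vacuum is therefore unavoidable. We strengthen two inequalities which every minimizer satisfies. {\em Stability} is a strict form of the positivity of the second variation of the weight of~$\mu$. {\em Non-degeneracy of order~$(\gamma,p)$} states that the function~$\ell \geq 0$ in the EL equations grows at least like the $p$-th power of the distance from~$N$, and that~$\L$ has regularity~$C^\gamma$ in the directions transverse to~$N$, where~$0<\gamma \leq 2$.
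\begin{itemize}[leftmargin=2.5em]
\item[(II)] {\em Let~$X$ have subexponential growth. All stable vacua modelled on~$X$ which are non-degenerate of order~$(\gamma,p)$ have the positive mass property if and only if~$X$ is $q$-parabolic for~$q = 2p/(p-\gamma)$} (Theorems~\ref{thmmain} and~\ref{thmneg}).
\end{itemize}
For~$N=\R^k$ with~$k \geq 3$, the condition in~(II) reads
\[ p \leq \frac{\gamma k}{k-2} \:. \]
Hence a stable vacuum with~$p=\gamma=2$ has the positive mass property in every dimension. For the three-dimensional vacuum considered in~\cite{fk}, the function~$\ell$ may vanish to sixth order if~$\L$ is~$C^2$, and to third order if~$\L$ is merely Lipschitz. These orders are optimal. Neither the stability nor the growth condition in~(II) can be omitted.

One of our examples of negative mass is asymptotically flat in the sense of~\cite[Definition~2.5]{fk}. It shows that~\cite[Theorem~4.1]{fk} requires one more linearization than is contained in that definition (see Remark~\ref{remfk}). Our proofs do not use that theorem.

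We start from the positivity argument of~\cite{fk}, but replace the gluing of~$\tmu$ into~$\mu$ along a boundary by a slowly varying convex combination. (Sets are relaxed to densities in a similar way in the study of the isoperimetric flow in~\cite{iso}.) The resulting error is computed by a nonlocal localization formula as in~\cite{liebyau}. The main point is that minimality can be used two more times. First, it bounds the error by a Dirichlet form on~$X$ whose coefficients are the quasilocal masses of single cells. Second, it controls the coupling between the weight of~$\tmu$ and its displacement from~$N$. Weighted estimates in the style of Agmon~\cite{agmon} then show that the masses of the cells decay, so that decay becomes a conclusion. Recurrence enters for the same reason as in the Liouville theorems for divergence form operators in~\cite{bcn, barlow}.

Our results also cover rapidly decaying Lagrangians, except at the endpoint~$p=\gamma k/(k-2)$. Some assumption on the range of~$\L$ is made throughout. We do not verify our hypotheses for the causal fermion systems built from Dirac spinors in~\cite{pmt, fk}.

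Section~\ref{secprelim} collects the background. In Section~\ref{secloc} the positivity argument is localized and applied to recurrent vacua. The main theorem is proved in Section~\ref{secmain}. Section~\ref{secquasi} treats the equality case and a quasilocal mass. The examples of negative mass are constructed in Section~\ref{secex}.

\section{Preliminaries} \label{secprelim}
\subsection{Minimizers of Infinite Volume}
Let~$\G$ be a smooth manifold, and let~$\L : \G \times \G \to \R^+_0$ be symmetric, lower semi-continuous and bounded. All measures are Radon measures. We write
\[ (\L \rho)(x) := \int_\G \L(x,y)\: d\rho(y) \qquad \text{and} \qquad \la \rho, \rho' \ra := \int_\G \L\rho \: d\rho' \:. \]
Let~$\mu$ be a measure of infinite total volume for which~$\L \mu$ is bounded. A signed measure~$\sigma$ is {\em admissible} for~$\mu$ if it has finite total variation and~$\mu + \sigma \geq 0$. The measure~$\mu$ is a {\em minimizer} (with respect to variations of finite volume) if~$2 \la \mu, \sigma \ra + \la \sigma, \sigma \ra \geq 0$ for all admissible~$\sigma$ with~$\sigma(\G)=0$. The corresponding EL equations (see~\cite[Lemma~2.3]{jet}) state that, for some~$\s>0$,
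\beq \label{EL}
\ell := \L \mu - \s \geq 0 \quad \text{on~$\G$} \qquad \text{and} \qquad \ell|_N \equiv 0 \:.
\eeq
By a {\em vacuum} we mean a minimizer of infinite volume satisfying~\eqref{EL}. We set
\[ \E(\sigma) := 2 \int_\G \ell\: d\sigma + \la \sigma, \sigma \ra \]
and note that
\beq \label{Eadd}
\E(\sigma+\sigma') = \E(\sigma) + 2 \int_\G (\ell + \L \sigma)\: d\sigma' + \la \sigma', \sigma' \ra \:.
\eeq
The next lemma is the positivity argument of~\cite[Theorem~3.5]{fk}.

\begin{Lemma} \label{lemmapos}
If~$\mu$ is a minimizer of infinite volume with~$\ell|_N \equiv 0$, then~$\E(\sigma) \geq 0$ for every admissible~$\sigma$.
\end{Lemma}
\begin{proof}
For~$\sigma(\G)=0$ this is the definition. In general, choose~$U_n \subset N$ with~$n \leq \mu(U_n) < \infty$ and set~$\eta_n = \mu|_{U_n} / \mu(U_n)$. For~$0<t<1$ and large~$n$, the measure~$t \sigma - t \sigma(\G)\, \eta_n$ is admissible and has total volume zero. Since~$\int \ell\, d\eta_n = 0$ and~$0 \leq \L \eta_n \leq C/n$, the limit~$n \to \infty$ gives~$\E(t \sigma) \geq 0$. Now let~$t \nearrow 1$.
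\end{proof}

\subsection{The Total Mass}
Given a second measure~$\tmu$, we set~$\tl := \L \tmu - \s$. The {\em scalar EL equation} is
\beq \label{scalarEL}
\tl|_{\tN} \equiv 0 \:.
\eeq
Following~\cite{pmt, fk}, $\tmu$ is {\em asymptotically close} to~$\mu$ if it has infinite volume and
\beq \label{close}
\int_{\tN} \ell\: d\tmu < \infty \qquad \text{and} \qquad \int_N |\tl|\: d\mu < \infty \:.
\eeq
Adding the integral of~$\L$ over~$\tO \times \Omega$ to both double integrals in~\eqref{massdef}, one finds that, for any exhaustions by sets of finite volume,
\beq \label{mass}
\Mtot = \int_{\tN} \ell\: d\tmu - \int_N \tl\: d\mu \:.
\eeq

\begin{Def}
A vacuum~$\mu$ has the {\bf positive mass property} if~$\Mtot \geq 0$ for every asymptotically close measure~$\tmu$ which satisfies~\eqref{scalarEL}.
\end{Def}

The quasilocal mass in~\cite{fk} is built from the nonlinear surface layer integral
\[ \mathfrak{M}(\tO, \Omega) = 2 \la \tmu|_{\tO}, \mu|_{N \setminus \Omega} \ra - \la \tmu|_{\tO}, \tmu|_{\tN \setminus \tO} \ra - \la \mu|_\Omega, \mu|_{N \setminus \Omega} \ra \:. \]
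By~\eqref{EL} and~\eqref{scalarEL}, it is related to~$\E$ by
\beq \label{fkfunctional}
\mathfrak{M}(\tO, \Omega) - \s \big( \tmu(\tO) - \mu(\Omega) \big) = \E \big( \tmu|_{\tO} - \mu|_\Omega \big) \:.
\eeq

\subsection{Parabolic Graphs}
By a {\em graph}~$X$ we always mean an infinite connected graph of bounded degree, with distance~$d$, closed balls~$B_R(i)$ and a fixed vertex~$o$. It has {\em subexponential growth} if~$\sup_i \# B_R(i) \leq C_\varepsilon e^{\varepsilon R}$ for every~$\varepsilon>0$. It has {\em polynomial growth of order~$k$} if~$\sup_i \# B_R(i) \leq C R^k$ for~$R \geq 1$. For a function~$\chi$ on~$X$, we denote its differences along the (arbitrarily oriented) edges by~$\nabla \chi$.

\begin{Def} \label{defpar}
Let~$2 \leq q \leq \infty$. The graph~$X$ is {\bf $q$-parabolic} if there are finitely supported functions~$\chi^{(n)} : X \to [0,1]$ such that~$\|\nabla \chi^{(n)}\|_q \to 0$ and, for every vertex~$i$, $\chi^{(n)}_i = 1$ for all large~$n$.
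\end{Def}
\noindent
This notion goes back to~\cite{yamasaki}; see~\cite{afs} for a recent account. Every graph is $\infty$-parabolic. A graph is $2$-parabolic if and only if its simple random walk is {\em recurrent}. The lattice~$\Z^k$ is $q$-parabolic if and only if~$q \geq k$ (see~\cite{maeda}). Throughout, the exponent~$r \in [1,\infty]$ is tied to~$q$ by
\beq \label{qr}
\frac{1}{r} + \frac{2}{q} = 1 \:.
\eeq
The following consequence of the Kelvin-Nevanlinna-Royden criterion will be needed for the examples.

\begin{Lemma} \label{lemmahardy}
If~$X$ is not $q$-parabolic, there are~$\kappa>0$ and a non-negative function~$\cc \in \ell^r$ on the edges such that
\beq \label{hardy}
\kappa\, \chi_o^2 \leq \sum_{\rm edges} \cc\, |\nabla \chi|^2 \qquad \text{for all~$\chi \in \ell^1(X)$} \:.
\eeq
If~$q=2$, one can take~$\cc \equiv 1$.
\end{Lemma}
\begin{proof}
We have~$|\chi_o| \leq C \|\nabla \chi\|_q$ for all finitely supported~$\chi$. Otherwise there would be such functions with~$\chi^{(n)}_o=2$ and~$\|\nabla \chi^{(n)}\|_q \to 0$. They converge pointwise to two, so that their truncations to~$[0,1]$ would satisfy Definition~\ref{defpar}. This settles the case~$q=2$. For~$q>2$, the Hahn-Banach theorem gives~$\theta \in \ell^{q'}$ with~$\chi_o = \sum \theta\, \nabla \chi$, where~$q'=q/(q-1)$. Then~$\cc := |\theta|^{2-q'}$ is in~$\ell^r$, and~$\chi_o^2 \leq (\sum |\theta|^{q'}) \sum \cc\, |\nabla \chi|^2$ by the Schwarz inequality. As~$\cc$ is bounded, \eqref{hardy} extends to~$\ell^1(X)$.
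\end{proof}

\section{A Localized Positivity Argument} \label{secloc}
\subsection{Decomposing Space into Cells}
\begin{Def} \label{defmodel}
The vacuum~$\mu$ is {\bf modelled on} the graph~$X$ if there is a partition of unity~$(\phi_i)_{i \in X}$ on~$\G$ by non-negative Borel functions, with {\bf cells}~$\G_i := \{\phi_i>0\}$, together with~$D \geq 1$ and~$W : \mathbb{N}_0 \to \R^+_0$ such that:
\begin{itemize}[leftmargin=2.5em]
\item[\rm (i)] $\sup_i \int \phi_i\, d\mu < \infty$, and~$\G_i \cap \G_j = \varnothing$ if~$d(i,j)>D$.
\item[\rm (ii)] $\L \leq W_{ij} := W(d(i,j))$ on~$\G_i \times \G_j$.
\item[\rm (iii)] Either~$W(t)=0$ for~$t>D$ ({\bf short range}), or~$X$ has polynomial growth and~$W$ decays faster than any power ({\bf rapid decay}).
\end{itemize}
\end{Def}
\noindent
In both cases, the sums~$\sum_j W_{ij}$ are bounded and converge uniformly in~$i$.

Until the end of Section~\ref{secquasi}, $\mu$ is a vacuum modelled on~$X$, and~$\tmu$ is an arbitrary asymptotically close measure satisfying~\eqref{scalarEL}. Constants~$C$ may depend on these data, but not on vertices or cutoff functions.

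\begin{Lemma} \label{lemmavol}
The volumes~$\int \phi_i\, d\tmu$ are uniformly bounded. In particular, $\tl$ is bounded on~$\G$.
\end{Lemma}
\begin{proof}
We know that~$\L \mu \geq \s$, and that~$\L(\phi_j \mu) \leq C W_{ij}$ on~$\G_i$. Hence there is~$R$, independent of~$i$, with~$\sum_{j \in B_R(i)} \L(\phi_j \mu) \geq \s/2$ on~$\G_i$. Integrating and using~\eqref{close},
\[ \frac{\s}{2} \int \phi_i\: d\tmu \leq \sum_{j \in B_R(i)} \la \phi_j \mu, \tmu \ra = \sum_{j \in B_R(i)} \int \phi_j\, (\tl + \s)\: d\mu \leq C \:. \qedhere \]
\end{proof}

\subsection{A Lower Bound in Terms of the Masses of the Cells}
A {\em cutoff} is a summable function~$\chi : X \to [0,1]$. We set~$\bchi := \sum_i \chi_i \phi_i$ and~$\nu := \tmu - \mu$. By Lemma~\ref{lemmavol}, the signed measure~$\bchi \nu$ is finite. It is admissible because~$\mu + \bchi \nu = (1-\bchi) \mu + \bchi \tmu$. We introduce
\[ a_i := \int \phi_i\, \ell\: d\tmu\:, \qquad b_i := \int \phi_i\, \tl\: d\mu \:, \qquad Q_{ij} := \la \phi_i \nu, \phi_j \nu \ra \:. \]
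Then~$a$ and~$b$ are summable, $\Mtot = \sum_i (a_i - b_i)$, and~$|Q_{ij}| \leq C_0 W_{ij}$ for some constant~$C_0$. In view of~\eqref{fkfunctional}, the number
\[ e_i := \E(\phi_i \nu) = 2 a_i + Q_{ii} \]
can be regarded as the quasilocal mass of the $i$-th cell. The sequence~$e$ is bounded, and it is non-negative by Lemma~\ref{lemmapos}.

\begin{Prp} \label{prploc}
For every cutoff~$\chi$,
\beq \label{loc}
0 \leq \E(\bchi \nu) \leq \sum_i \Big( (2 \chi_i - \chi_i^2)\, a_i - \chi_i^2\, b_i \Big) + \D(\chi) \:,
\eeq
where
\[ \D(\chi) := \sum_{i,j} \min \big( e_i, C_0 W_{ij} \big)\, (\chi_i - \chi_j)^2 \:. \]
\end{Prp}
\begin{proof}
The first inequality is Lemma~\ref{lemmapos}. Since~$\L \nu = \tl - \ell$, the equations~\eqref{EL} and~\eqref{scalarEL} give~$\sum_j Q_{ij} = -a_i - b_i$. Writing~$2 \chi_i \chi_j = \chi_i^2 + \chi_j^2 - (\chi_i - \chi_j)^2$, we obtain
\begin{align*}
\E(\bchi \nu) &= 2 \sum_i \chi_i\, a_i + \sum_{i,j} \chi_i \chi_j\, Q_{ij} \\
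&= \sum_i \Big( (2 \chi_i - \chi_i^2)\, a_i - \chi_i^2\, b_i \Big) - \frac{1}{2} \sum_{i,j} Q_{ij}\, (\chi_i - \chi_j)^2 \:,
\end{align*}
where all sums converge absolutely. For~$i \neq j$ we apply Lemma~\ref{lemmapos} once more,
\[ 0 \leq \E \big( (\phi_i + \phi_j)\, \nu \big) = e_i + e_j + 2 Q_{ij} \:. \]
Thus~$-Q_{ij}$ is bounded both by~$\max(e_i, e_j)$ and by~$C_0 W_{ij}$, and hence by~$\min(e_i, C_0 W_{ij}) + \min(e_j, C_0 W_{ij})$. This gives~\eqref{loc}.
\end{proof}

We call cutoffs~$\chi^{(n)}$ a {\em null sequence} if~$\chi^{(n)} \to 1$ pointwise and~$\D(\chi^{(n)}) \to 0$. For such a sequence, dominated convergence in~\eqref{loc} yields
\beq \label{limsup}
0 \leq \limsup_{n \to \infty} \E \big( \bchi^{(n)} \nu \big) \leq \Mtot \:.
\eeq
Therefore, our task is to construct null sequences.

\begin{Lemma} \label{lemmanull}
Let~$X$ be $q$-parabolic and~$e \in \ell^r(X)$. Assume that~$\L$ has short range or that~$q=2$. Then the functions in Definition~\ref{defpar} form a null sequence.
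\end{Lemma}
\begin{proof}
Let~$g_i(t)$ be the sum of~$|\nabla \chi|^2$ over the edges in~$B_t(i)$. The Schwarz inequality along a geodesic gives~$(\chi_i - \chi_j)^2 \leq t\, g_i(t)$ for~$t = d(i,j)$. In the case of short range, H\"older's inequality and the bound on the degree imply that
\[ \D(\chi) \leq C \sum_i e_i\, g_i(D) \leq C\, \|e\|_r\, \|\nabla \chi\|_q^2 \:. \]
In the case of rapid decay and growth of order~$k$,
\[ \D(\chi) \leq C \sum_{t \geq 1} W(t)\, t^{k+1} \sum_i g_i(t) \leq C \sum_{t \geq 1} W(t)\, t^{2k+1}\: \|\nabla \chi\|_2^2 \:. \qedhere \]
\end{proof}

Since~$e$ is always bounded, the case~$q=2$, $r=\infty$ gives our first result.

\begin{Thm} \label{thmrec} {\bf (Positive mass theorem for recurrent vacua)}
Every vacuum which is modelled on a recurrent graph has the positive mass property.
\end{Thm}

\section{A Positive Mass Theorem in Arbitrary Dimension} \label{secmain}
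\subsection{Stable and Non-Degenerate Vacua}
For a minimizer, second variations of the weight give~$\la f \mu, f \mu \ra \geq 0$ for all test functions~$f$ (see~\cite[Section~4]{positive}). Our first condition is a strict version of this inequality.

\begin{Def} \label{defstable}
The vacuum is {\bf stable} if there is~$C>0$ such that all finite signed measures~$\beta$ on~$N$ satisfy
\beq \label{stable}
0 \leq \sum_i \la \phi_i \beta, \phi_i \beta \ra \leq C\, \la \beta, \beta \ra \:.
\eeq
\end{Def}
\noindent
In this case, $\|\beta\| := \la \beta, \beta \ra^{1/2}$ is a semi-norm. Suppose for example that~$N$ is discrete, with a bounded number of points in each cell. Then~\eqref{stable} holds whenever the matrix~$\L|_{N \times N}$ is bounded below on~$\ell^2(N)$ by a positive constant. Stability involves only the values of~$\L$ on~$N \times N$. In particular, it allows for massless modes transverse to~$N$, as generated by continuous symmetries of~$\L$.

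Our second condition is a strict version of the inequality~$\ell \geq 0$. We denote the closed ball of radius two in~$\R^n$ by~$B$.

\begin{Def} \label{defnondeg}
Let~$0 < \gamma \leq 2$ and~$\gamma \leq p < \infty$. The vacuum is {\bf non-degenerate of order~$(\gamma,p)$} if a Borel set~$T \supset N$ can be identified with~$N \times B$ by a Borel isomorphism, with~$z \equiv (z,0)$ for~$z \in N$ and~$\phi_i(z,v) = \phi_i(z)$, such that:
\begin{itemize}[leftmargin=2.5em]
\item[\rm (a)] There is a Borel function~$J : N \times N \to \R^n$ such that, for~$z \in N \cap \G_i$ and~$z' \in N \cap \G_j$, we have~$|J(z,z')| \leq W_{ij}$ and
\[ \big| \L\big( (z,v), (z',v') \big) - \L(z,z') - J(z,z') \cdot v - J(z',z) \cdot v' \big| \leq W_{ij} \big( |v|^\gamma + |v'|^\gamma \big) . \]
\item[\rm (b)] There is~$c>0$ with~$\ell(z,v) \geq c\, |v|^p$ on~$T$ and~$\ell \geq c$ on~$\G \setminus T$.
\end{itemize}
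\end{Def}
\noindent
One should think of~$T$ as a tubular neighborhood. Condition~(a) is Taylor's formula for a Lagrangian which is uniformly of class~$C^\gamma$ in~$(v,v')$. Here~$C^\gamma$ stands for~$C^{0,\gamma}$ if~$\gamma \leq 1$ (in which case~$J=0$) and for~$C^{1,\gamma-1}$ if~$\gamma>1$.

\subsection{Estimating the Masses of the Cells}
In this subsection the vacuum is stable and non-degenerate of order~$(\gamma,p)$, and~$r := p/\gamma$. Let~$T_1 := \{ |v| \leq 1\} \subset T$. For~$|t| \leq 2$ we define~$\pi_t : T_1 \to T$ by~$\pi_t(z,v) = (z,tv)$. The deviation of~$\tmu$ from~$\mu$ has a tangential and a transverse part, described by
\[ \beta := (\pi_0)_* \big( \tmu|_{T_1} \big) - \mu \qquad \text{and} \qquad w_i := \int \phi_i\, \omega\: d\tmu \:, \]
where~$\omega := |v|^\gamma$ on~$T_1$ and~$\omega := 1$ elsewhere. By~(b) we have~$\omega^r \leq C \ell$. H\"older's inequality and Lemma~\ref{lemmavol} give~$w_i^r \leq C a_i$, so that
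\beq \label{wlr}
w \in \ell^r(X) \:.
\eeq
No decay of~$\beta$ is known at this stage. The next lemma separates the two parts.

\begin{Lemma} \label{lemmacompare}
For every cutoff~$\chi$,
\[ \frac{1}{2}\, \|\bchi \beta\|^2 - C \sum_i \chi_i w_i \;\leq\; \E(\bchi \nu) \;\leq\; \frac{3}{2}\, \|\bchi \beta\|^2 + C \sum_i \chi_i w_i \:. \]
\end{Lemma}
\begin{proof}
We abbreviate~$\Sigma := \sum_i \chi_i w_i = \int \bchi\, \omega\, d\tmu$. For~$|t| \leq 2$, set
\[ \rho_t := (\pi_t)_* \big( \bchi\, \tmu|_{T_1} \big) \qquad \text{and} \qquad \sigma_t := \rho_t - \bchi \mu \:. \]
Each~$\sigma_t$ is admissible. Since~$\bchi$ does not depend on~$v$, we have~$\sigma_0 = \bchi \beta$, and hence~$\E(\sigma_0) = \|\bchi \beta\|^2$. Moreover,
\[ \E(\sigma_t) = \la \rho_t, \rho_t \ra + 2\, \la \rho_t, (1-\bchi) \mu \ra - 2 \s\, \rho_0(\G) + \la \bchi \mu, \bchi \mu \ra \:. \]
In the first two terms we insert~$1 = \sum_{i,j} \phi_i(x) \phi_j(y)$ and apply~(a). The cells have bounded volume for~$\mu$ and~$\tmu$, and~$\sum_j W_{ij} \leq C$. Therefore,
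\[ \big| \E(\sigma_t) - \E(\sigma_0) - t \Lambda \big| \leq C\, \Sigma \qquad \text{for~$|t| \leq 2$}\:, \]
where the number~$\Lambda$ collects the terms involving~$J$. By Lemma~\ref{lemmapos}, both~$\E(\sigma_2)$ and~$\E(\sigma_{-2})$ are non-negative. This implies that~$2 |\Lambda| \leq \E(\sigma_0) + C \Sigma$, and thus
\[ \big| \E(\sigma_1) - \E(\sigma_0) \big| \leq \frac{1}{2}\, \E(\sigma_0) + C\, \Sigma \:. \]
Finally, $\bchi \nu = \sigma_1 + \rho'$, where~$\rho' := \bchi\, \tmu|_{\G \setminus T_1}$ has total volume at most~$\Sigma$. The functions~$\ell$, $|\L \sigma_1|$ and~$\L \rho'$ are dominated by the bounded function~$\L \mu + \L \tmu$. Hence~\eqref{Eadd} gives~$|\E(\bchi \nu) - \E(\sigma_1)| \leq C \Sigma$.
\end{proof}

\begin{Lemma} \label{lemmacacc}
There are~$\varepsilon_0>0$ and a non-negative~$h \in \ell^r(X)$ with the following property. If a cutoff~$\chi$ satisfies
\beq \label{slow}
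|\chi_i - \chi_j| \leq \varepsilon_0\, \chi_i \qquad \text{whenever~$d(i,j) \leq D$}\:,
\eeq
then
\beq \label{cacc}
S(\chi) := \sum_i \chi_i^2\, e_i \leq C \sum_i \chi_i\, h_i + C\, \D(\chi) \:.
\eeq
\end{Lemma}
\begin{proof}
We have
\[ \chi_i\, \phi_i \beta = \phi_i \bchi \beta + \sum_{j \in B_D(i)} (\chi_i - \chi_j)\, \phi_j \phi_i \beta \:. \]
Applying~\eqref{stable} to~$\phi_i \beta$ gives~$\|\phi_j \phi_i \beta\| \leq C \|\phi_i \beta\|$. Hence the semi-norm of the last sum is at most~$C \varepsilon_0\, \chi_i \|\phi_i \beta\|$. For small~$\varepsilon_0$ it follows that~$\chi_i \|\phi_i \beta\| \leq 2\, \|\phi_i \bchi \beta\|$. Applying~\eqref{stable} to~$\bchi \beta$, we conclude that
\[ \sum_i \chi_i^2\, \|\phi_i \beta\|^2 \leq C\, \|\bchi \beta\|^2 \:. \]
We now use the upper bound of Lemma~\ref{lemmacompare} for each single cell and the lower bound for~$\chi$,
\[ S(\chi) \leq C\, \|\bchi \beta\|^2 + C \sum_i \chi_i w_i \leq C\, \E(\bchi \nu) + C \sum_i \chi_i w_i \:. \]
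By Proposition~\ref{prploc}, the claim holds with~$h_i := 2 a_i + \max(-b_i,0) + w_i$. This sequence is in~$\ell^r$ by~\eqref{close} and~\eqref{wlr}.
\end{proof}

\subsection{The Main Theorem}
\begin{Thm} \label{thmmain} {\bf (Positive mass theorem without asymptotic flatness)}
Let~$\mu$ be a vacuum modelled on~$X$ which is stable and non-degenerate of order~$(\gamma,p)$, and set
\[ q := \frac{2p}{p-\gamma} \in (2, \infty] \:. \]
Assume that one of the following conditions holds:
\begin{itemize}[leftmargin=2.5em]
\item[\rm (i)] $\L$ has short range, and~$X$ is $q$-parabolic and of subexponential growth.
\item[\rm (ii)] $\L$ decays rapidly, and~$X$ has polynomial growth of order~$k<q$.
\end{itemize}
Then every asymptotically close measure~$\tmu$ which satisfies~\eqref{scalarEL} has non-negative total mass,
\[ \Mtot \geq 0 \:. \]
\end{Thm}
\begin{proof}
The exponents~$q$ and~$r=p/\gamma$ are related by~\eqref{qr}. According to~\eqref{limsup}, it suffices to find a null sequence. Note that~$S(\chi)$ is finite for every cutoff, because~$e$ is bounded.

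(i) Given~$i_0 \in X$ and~$0<\varepsilon<1$, let~$\chi_j = e^{-\varepsilon d(i_0,j)}$. This is a cutoff by the growth assumption. For~$d(i,j) \leq D$ we have~$|\chi_i - \chi_j| \leq (e^{\varepsilon D}-1)\, \chi_i$, so that~$\D(\chi) \leq C \varepsilon^2 S(\chi)$. We fix~$\varepsilon$, independent of~$i_0$, so small that~\eqref{slow} holds and that the last term in~\eqref{cacc} can be absorbed into the left side. Then
\[ e_{i_0} \leq S(\chi) \leq C \sum_j e^{-\varepsilon d(i_0,j)}\, h_j \qquad \text{for all~$i_0 \in X$}\:. \]
The symmetric kernel~$e^{-\varepsilon d(i,j)}$ has bounded row sums and therefore acts boundedly on~$\ell^r$. Thus~$e \in \ell^r(X)$, and Lemma~\ref{lemmanull} provides a null sequence.

(ii) For~$R \geq 1$, let~$\chi_i = (1 + d(o,i)/R)^{-k-1}$. Then~$\sum_i \chi_i \leq C R^k$. The ratios~$\chi_i/\chi_j$ and~$\chi_j/\chi_i$ are at most~$(1+d(i,j)/R)^{k+1}$, so that
\[ |\chi_i - \chi_j| \leq \frac{C}{R}\, \big( 1 + d(i,j) \big)^{k+1}\, \chi_i \:. \]
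In particular, \eqref{slow} holds for large~$R$. Choose~$\eta>0$ with~$\alpha := 2 - (3k+2) \eta > 2k/q$. In~$\D(\chi)$ we bound the minimum by~$e_i$ if~$d(i,j) \leq R^\eta$, and by~$C_0 W_{ij}$ otherwise. The rapid decay of~$W$ gives
\[ \D(\chi) \leq C R^{-\alpha}\, S(\chi) + C R^{-1} \:. \]
By H\"older's inequality, $\sum_i \chi_i h_i \leq \|h\|_r\, \|\chi\|_{q/2} \leq C R^{2k/q}$. Hence~\eqref{cacc} yields~$S(\chi) \leq C R^{2k/q}$ for large~$R$. Consequently, $\D(\chi) \to 0$ as~$R \to \infty$, while~$\chi \to 1$ pointwise.
\end{proof}

\begin{Remark} {\bf (Variants)} {\rm
The hypotheses of Theorems~\ref{thmrec} and~\ref{thmmain} are preserved if~$\mu$ is transformed by a symmetry of the Lagrangian. Thus the mass stays non-negative if, as in~\cite[Section~6]{fk}, one takes the infimum over all transformed vacua for which it is defined. Moreover, for exhaustions with~$\tmu(\tO) \geq \mu(\Omega)$, the expression in~\eqref{massdef} has a non-negative lower limit even without the volume term.

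The mass cannot be~$-\infty$ either. In the construction of null sequences, the integrability of the positive part~$\tl^+$ was used only in Lemma~\ref{lemmavol}, where boundedness serves equally well. Applying Fatou's lemma in~\eqref{loc}, we find that {\em every} solution of~\eqref{scalarEL} with bounded~$\tl$ satisfies
\[ \int_N \tl^+\, d\mu \leq \int_N \tl^-\, d\mu + \int_{\tN} \ell\: d\tmu \]
as an inequality in~$[0,\infty]$.} \QEDrem
\end{Remark}

\subsection{The Euclidean Vacuum}
We now turn to a translation invariant vacuum as in~\cite[Section~5]{fk}. Let~$\G = \R^k \times \mathscr{F}$, where~$\mathscr{F}$ is a manifold in which the ball~$B$ is embedded by a chart. Points are denoted by~$(z,v)$. Assume that the Lebesgue measure~$\mu$ on~$N = \R^k \times \{0\}$ is a vacuum, and that~$\L \leq W_0(|z-z'|)$ with a bounded, rapidly decaying function~$W_0$.

\begin{Corollary} \label{coreuclid}
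If~$k \leq 2$, then~$\mu$ has the positive mass property. If~$k \geq 3$, the same is true under the following assumptions:
\begin{itemize}[leftmargin=2.5em]
\item[\rm (1)] On~$N \times N$ we have~$\L = L_0(z-z')$, where~$L_0$ is continuous and, for some~$0<\vartheta<1$,
\beq \label{fourier}
0 < \hat{L}_0(\xi + \eta) \leq C\, e^{|\eta|^\vartheta}\, \hat{L}_0(\xi) \qquad \text{for all~$\xi, \eta \in \R^k$}\:.
\eeq
\item[\rm (2)] The $C^\gamma$-norm of~$\L$ in~$(v,v') \in B \times B$ is at most~$W_0(|z-z'|)$, and Definition~\ref{defnondeg}~{\rm (b)} holds for~$T = \R^k \times B$.
\item[\rm (3)] Either~$p < \gamma k/(k-2)$, or~$p = \gamma k/(k-2)$ and~$W_0$ has bounded support.
\end{itemize}
\end{Corollary}
\begin{proof}
We use the convention~$\hat{u}(\xi) = \int e^{-2 \pi \mathrm{i} \xi \cdot z} u(z)\, dz$. For any~$\vartheta'<1$ there are test functions~$u$ of arbitrarily small support with
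\beq \label{bump}
u \geq 0\:, \qquad \int u = 1 \:, \qquad |\hat{u}(\xi)| \leq C e^{-c\, |\xi|^{\vartheta'}} \:.
\eeq
One can take an infinite convolution of normalized characteristic functions of cubes whose side lengths are proportional to~$n^{-1/\vartheta'}$ (see~\cite[Section~1.3]{hormander}). Let~$\phi$ be the convolution of~$u$ with the characteristic function of~$[0,1]^k$. With the partition of unity~$\phi_j(z,v) = \phi(z-j)$, the vacuum is modelled on~$\Z^k$. For~$k \leq 2$, Theorem~\ref{thmrec} applies.

For~$k \geq 3$, condition~(2) gives non-degeneracy, and~(3) says that~$q>k$, or that~$q=k$ and~$\L$ has short range. It remains to prove stability. We choose~$\vartheta'>\vartheta$. Since~$L_0$ is continuous and~$\hat{L}_0 > 0$, the function~$\hat{L}_0$ is integrable, and~$\la \beta, \beta \ra = \int \hat{L}_0\, |\hat{\beta}|^2$ for every finite signed measure~$\beta$ on~$N$. For fixed~$\xi$, the numbers~$\widehat{\phi_j \beta}(\xi)$ are the Fourier coefficients of the $\Z^k$-periodization of~$\eta \mapsto \hat{\phi}(\eta)\, \hat{\beta}(\xi - \eta)$. Parseval's identity and the Schwarz inequality give
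\[ \sum_j \big| \widehat{\phi_j \beta}(\xi) \big|^2 \leq C \int_{\R^k} |\hat{\phi}(\eta)|\: |\hat{\beta}(\xi - \eta)|^2\: d\eta \:. \]
We multiply by~$\hat{L}_0(\xi)$, use that~$\hat{L}_0(\xi) \leq C e^{|\eta|^\vartheta} \hat{L}_0(\xi - \eta)$, and integrate over~$\xi$. As~$|\hat{\phi}(\eta)|\, e^{|\eta|^\vartheta}$ is integrable, we obtain~\eqref{stable}. Now apply Theorem~\ref{thmmain}.
\end{proof}

\begin{Remark} \label{remkernel} {\bf (The condition on the Fourier transform)} {\rm
Minimality already implies that~$\hat{L}_0 \geq 0$. The inequalities~\eqref{fourier} are preserved under convolution with a non-trivial non-negative integrable function. Hence they hold as soon as~$L_0$ is multiplied by~$e^{-\varepsilon |z|}$, for any~$\varepsilon>0$. A smooth, non-negative and spherically symmetric example of compact support is~$L_0 = (u*u)\, K$, where~$\hat{K}(\xi) = e^{-|\xi|^{1/2}}$ and~$u \geq 0$ is a radial test function of small support. With this kernel, the Lagrangian~$L_0(z-z')\, (2 - \cos(v-v'))$ on~$\R^k \times S^1$ satisfies all the assumptions with~$p=\gamma=2$. We do not know whether~$\hat{L}_0>0$ alone would suffice in Corollary~\ref{coreuclid}.} \QEDrem
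\end{Remark}

\section{The Equality Case and a Monotone Quasilocal Mass} \label{secquasi}
In this section, the vacuum satisfies the hypotheses of Theorem~\ref{thmrec} or of Theorem~\ref{thmmain}, so that there is a null sequence~$\chi^{(n)}$. Let~$\tilde{\E}(\sigma) := 2 \int \tl\, d\sigma + \la \sigma, \sigma \ra$. We have~$\tilde{\E}(-\bchi \nu) = \E(\bchi \nu) - 2 \sum_i \chi_i (a_i - b_i)$, and hence~\eqref{limsup} implies that
\beq \label{reverse}
\limsup_{n \to \infty} \tilde{\E} \big( -\bchi^{(n)} \nu \big) \leq -\Mtot \:.
\eeq

\begin{Thm} \label{thmrigid}
The total mass vanishes if and only if~$\tmu$ is a minimizer.
\end{Thm}
\begin{proof}
The measures~$-\bchi^{(n)} \nu$ are admissible for~$\tmu$. If~$\tmu$ is a minimizer, Lemma~\ref{lemmapos} and~\eqref{reverse} give~$\Mtot \leq 0$, and thus~$\Mtot=0$.

Conversely, let~$\sigma$ be admissible for~$\tmu$. Then~$\bchi^{(n)} (\nu + \sigma)$ is admissible for~$\mu$. The functions~$\ell + \L(\bchi^{(n)} \nu)$ are uniformly bounded and converge pointwise to~$\tl$. Therefore, \eqref{Eadd} and~\eqref{limsup} yield
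\[ 0 \leq \limsup_{n \to \infty} \E \big( \bchi^{(n)} \nu + \bchi^{(n)} \sigma \big) \leq \Mtot + \tilde{\E}(\sigma) \:. \]
If~$\Mtot=0$, this shows that~$\tmu$ is a minimizer.
\end{proof}

If minimizers are unique up to symmetries of the Lagrangian, we obtain the rigidity statement for the total mass anticipated in~\cite[Remark~3.4]{fk}.

In~\cite[Section~8]{fk} the total mass is compared with a quasilocal mass, assuming asymptotic flatness and a local volume condition along a smooth deformation. These assumptions can be avoided if, following Bartnik's idea~\cite{bartnik}, one works instead with an infimum over extensions. We call a Borel set~$U \subset \G$ {\em bounded} if it is covered by finitely many cells.

\begin{Def}
The {\bf extension mass} of a bounded set~$U$ is
\[ \m(U) := \inf \big\{ \E(\sigma) \;\big|\; \text{$\sigma$ is admissible for~$\mu$ and~$(\mu + \sigma)|_U = \tmu|_U$} \big\} \:. \]
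\end{Def}
\noindent
This quantity is non-negative, increases with~$U$ and depends on~$\tmu$ only through~$\tmu|_U$. It is bounded above by the functional~\eqref{fkfunctional} for~$\tO = U \cap \tN$ and~$\Omega = U \cap N$.

\begin{Thm}
If~$\L$ has short range, then
\[ \Mtot = \sup \big\{ \m(U) \;\big|\; \text{$U$ bounded} \big\} \:. \]
\end{Thm}
\begin{proof}
We use the null sequence of Lemma~\ref{lemmanull}. On a given bounded set~$U$ we have~$\bchi^{(n)} \equiv 1$ for large~$n$. Hence~$\m(U) \leq \E(\bchi^{(n)} \nu)$, and~\eqref{limsup} gives~$\m(U) \leq \Mtot$.

For the converse, fix~$\chi = \chi^{(n)}$ and let~$U$ be the union of the cells~$\G_j$ with~$d(j, \supp \chi) \leq D$. Let~$\sigma$ be as in the definition of~$\m(U)$. Then~$\sigma - \bchi \nu$ is admissible, and~$\ell + \L \sigma = \tl$ wherever~$\bchi>0$. By~\eqref{Eadd},
\[ 0 \leq \E(\sigma - \bchi \nu) = \E(\sigma) + \tilde{\E}(-\bchi \nu) \:. \]
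Thus~$\m(U) \geq -\tilde{\E}(-\bchi^{(n)} \nu)$, and the result follows from~\eqref{reverse}.
\end{proof}

\section{Examples: Measures of Negative Mass} \label{secex}
\subsection{A Lagrangian with Two Minimizers}
We start from a space~$Z$ with a measure~$\mu_0$ and a kernel~$L_0$ of one of the following two types.
\begin{itemize}[leftmargin=2.5em]
\item[(A)] $Z=X$ is a graph of maximal degree~$\Delta$, and~$\mu_0$ is the counting measure. We set~$L_0(i,i) = 3 \Delta - \deg(i)$, $L_0(i,j)=1$ for adjacent vertices, and~$L_0=0$ otherwise. We let~$u_i$ be the characteristic function of~$\{i\}$.
\item[(B)] $Z = \R^k$, $X=\Z^k$, and~$\mu_0$ is the Lebesgue measure. The kernel is~$L_0(z-z')$, where~$L_0 \geq 0$ is any even, continuous and compactly supported function satisfying~\eqref{fourier}. We set~$u_i(z) = u(z - \lambda i)$, where~$\lambda>0$ is small and~$u$ is supported in~$\{|z|<\lambda/3\}$ and satisfies~\eqref{bump} with~$\vartheta'>\vartheta$.
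\end{itemize}
In both cases, $L_0$ is positive semi-definite and~$L_0 \mu_0 \equiv \s$ is constant. The functions~$u_i$ have integral one and disjoint supports, and~$L_0 \geq c > 0$ on~$\supp u_i \times \supp u_j$ if~$d(i,j) \leq 1$. Moreover, there is a bounded smooth function~$g$ with~$L_0(g \mu_0) = u_o$. In case~(A), this follows from strict diagonal dominance, which also gives~$L_0 \geq \Delta$ on~$\ell^2$. In case~(B) we set~$\hat{g} = \hat{u}_o/\hat{L}_0$, which decays rapidly because~\eqref{fourier} implies that~$\hat{L}_0(\xi) \geq c\, e^{-|\xi|^\vartheta}$.

Assume that~\eqref{hardy} holds on~$X$ with a bounded function~$\cc$. Let~$(H_{ij})$ be the symmetric matrix of the quadratic form~$\sum \cc\, |\nabla \chi|^2 - \kappa \chi_o^2$. It is positive semi-definite, and
\beq \label{rowsum}
\sum_j H_{ij} = -\kappa\, \delta_{io} \:.
\eeq
Let~$\tau : Z \to (0,1]$ be smooth, and let~$\psi \in C^\infty_0(\R, [-1,1])$ be an odd function with~$\psi(1)=1$. On~$\G := Z \times (-3,3)$ we define, for small~$t>0$,
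\[ \tmu := F_* (f \mu_0) \qquad \text{with} \qquad F(z) := \big( z, \tau(z) \big) \quad \text{and} \quad f := 1 + t g \:. \]
Setting~$m_i := \int u_i f\, d\mu_0$ and~$U_i(z,v) := u_i(z)\, \psi(v/\tau(z))/m_i$, we introduce the kernel
\beq \label{L1}
\L_1 \big( (z,v), (z',v') \big) := L_0(z,z') + \frac{t\, m_o}{\kappa} \sum_{i,j} H_{ij}\: U_i(z,v)\, U_j(z',v') \:.
\eeq
At each point, at most one summand is non-zero. We can therefore fix~$t$ so small that~$\frac{1}{2} \leq f \leq \frac{3}{2}$ and~$0 \leq \L_1 \leq 2 L_0$.

\begin{Lemma} \label{lemmaex}
Let~$\mu$ be one of the measures~$\mu_0 \otimes \delta_0$ and~$\mu_0 \otimes \frac{1}{2} (\delta_{-1} + \delta_1)$. Let~$P$ be a continuous symmetric kernel with~$0 \leq P \leq C L_0$ which vanishes on~$N \times N$ and on~$\tN \times \tN$ and is integrable with respect to~$\mu \otimes \tmu$. Then, for the Lagrangian~$\L := \L_1 + P$, both~$\mu$ and~$\tmu$ are vacua with the parameter~$\s$. They are asymptotically close, $\ell = P \mu$, and
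\[ \Mtot = -t < 0 \:. \]
\end{Lemma}
\begin{proof}
First let~$P=0$. We have~$\int U_j\, d\mu = 0$ and~$\int U_j\, d\tmu = 1$. Together with~\eqref{rowsum}, this gives
\[ \ell \equiv 0 \qquad \text{and} \qquad \tl(z,v) = t\, u_o(z)\, \Big( 1 - \psi \big( v/\tau(z) \big) \Big) \:. \]
Thus~$\tl$ is non-negative and vanishes on~$\tN$. For a finite signed measure~$\sigma$, the sequence~$\int U_i\, d\sigma$ is summable, and so~$\la \sigma, \sigma \ra \geq 0$ by~\eqref{hardy}. Hence~$\E(\sigma) \geq 0$. If~$\tmu + \sigma \geq 0$, then~$\int \tl\, d\sigma = \int \tl\, d(\tmu + \sigma) \geq 0$, and hence~$\tilde{\E}(\sigma) \geq 0$. Therefore, both measures are minimizers. Since~$\psi$ is odd, \eqref{mass} gives~$\Mtot = -t \int u_o\, d\mu_0 = -t$.

Adding~$P$ preserves the EL equations for both measures. Since~$P$ vanishes on~$N \times N$, it increases~$\E(\sigma)$ by
\[ \iint P\: d(\mu+\sigma)\, d(\mu + \sigma) \geq 0 \:, \]
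and likewise for~$\tilde{\E}$. Finally, it adds the same finite number~$\iint P\, d\mu\, d\tmu$ to both integrals in~\eqref{mass}.
\end{proof}

\subsection{Necessity of the Assumptions}
\begin{Thm} \label{thmneg}
Let~$0<\gamma \leq 2$, $p>\gamma$ and~$q = 2p/(p-\gamma)$. In each of the following situations there is a vacuum of short range, modelled on~$X$ and with the stated properties, which is asymptotically close to a minimizer of negative total mass.
\begin{itemize}[leftmargin=2.5em]
\item[\rm (i)] $X$ is any graph which is not recurrent. The vacuum is non-degenerate of order~$(2,2)$. If~$X$ is the three-regular tree, it is also stable.
\item[\rm (ii)] $X$ is any graph of subexponential growth which is not $q$-parabolic. The vacuum is stable and non-degenerate of order~$(\gamma,p)$.
\item[\rm (iii)] $X=\Z^k$ with~$k \geq 3$ and~$p > \gamma k/(k-2)$. The vacuum is the Lebesgue measure on~$\R^k$. It satisfies conditions~{\rm (1)} and~{\rm (2)} of Corollary~\ref{coreuclid}, with any prescribed kernel~$L_0$ of type~{\rm (B)}.
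\end{itemize}
\end{Thm}
\noindent
Parts~(i) and~(ii) complete the proof of the statements~(I) and~(II) in the introduction. Applied to~$\Z^3$ and to the tree, part~(i) also shows that neither stability nor subexponential growth can be omitted in Theorem~\ref{thmmain}, even if~$q=\infty$.

\begin{proof}[Proof of Theorem~\ref{thmneg}]
In case~(A) we use the cells~$\{i\} \times (-3,3)$, and in case~(B) the partition of unity from the proof of Corollary~\ref{coreuclid}. Since~$\L \leq C L_0$, the Lagrangian has short range.

(i) We take case~(A) with~$\cc \equiv 1$, $\tau \equiv 1$ and~$\mu = \mu_0 \otimes \frac{1}{2} (\delta_{-1} + \delta_1)$, and set
\[ P := L_0(z,z')\, \big( (1-v^2)^2 + (1-v'^2)^2 \big) \:. \]
As~$\tN \subset N$, Lemma~\ref{lemmaex} applies. The Lagrangian has bounded derivatives, and~$\ell = \s\, (1-v^2)^2$. Hence the vacuum is non-degenerate of order~$(2,2)$, with the transverse coordinates~$4(v \mp 1)$.

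On the three-regular tree, the adjacency matrix has norm~$2\sqrt{2}$, so that~$\sum |\nabla \chi|^2 \geq (3 - 2 \sqrt{2}) \sum \chi_i^2$. Choosing~$\kappa = 1/10$, the matrix~$H$ has a positive lower bound on~$\ell^2$. For a measure~$\beta$ with weights~$\beta_i^\pm$ at the points~$(i, \pm 1)$, the two terms in~\eqref{L1} give
\[ \la \beta, \beta \ra \geq c \sum_i \big( (\beta_i^+ + \beta_i^-)^2 + (\beta_i^+ - \beta_i^-)^2 \big) \:, \]
which implies~\eqref{stable}.

(ii) and (iii). We take case~(A) or~(B), respectively, and~$\mu = \mu_0 \otimes \delta_0$. In both cases, $X$ is not $q$-parabolic. Let~$\cc \in \ell^r$ be given by Lemma~\ref{lemmahardy}, where~$r=p/\gamma$. Then~$s_i := \max_j |H_{ij}|$ is in~$\ell^r$. We define~$\tau$ by
\[ \tau(z)^\gamma := c_1 \sum_j s_j\, K_j(z) \:, \]
where~$K_j(z) = e^{-d(z,j)}$ in case~(A) and~$K_j(z) = \exp(-\sqrt{1+|z-\lambda j|^2})$ in case~(B). Both~$\sum_j K_j(z)$ and~$\int K_j\, d\mu_0$ are uniformly bounded. Thus~$\tau \leq 1$ for small~$c_1>0$, and Schur's test gives~$\tau \in L^p(\mu_0)$. Moreover, $s_i \leq C \tau^\gamma$ on~$\supp u_i$, and~$\tau(z) \leq C \tau(z')$ whenever~$L_0(z,z')>0$. Consequently, the kernel
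\[ P := L_0(z,z')\: \Big| v\, \sqrt{\tau(z')/\tau(z)} - v'\, \sqrt{\tau(z)/\tau(z')} \Big|^p \]
satisfies the hypotheses of Lemma~\ref{lemmaex}, and~$\ell = P \mu \geq c\, |v|^p$.

Since~$p>\gamma$, the kernel~$P$ is uniformly of class~$C^\gamma$ in~$(v,v')$. The $(v,v')$-derivatives of order~$m \leq 2$ of the sum in~\eqref{L1} are bounded by~$C \tau(z)^{\gamma-m}$. Distinguishing increments smaller and larger than~$\tau(z)$, one sees that this sum is uniformly of class~$C^\gamma$ as well. Hence the vacuum is non-degenerate of order~$(\gamma,p)$. It is stable because~$\L = L_0$ on~$N \times N$.
\end{proof}

\begin{Remark} \label{remfk} {\bf (Relation to asymptotic flatness)} {\rm
Consider part~(iii) with~$k=3$, $\gamma=2$, $p=8$ and the smooth, spherically symmetric kernel of Remark~\ref{remkernel}. Then~$\L$ is smooth, and~$f \to 1$ and~$\tau \to 0$ at infinity. Asymptotic flatness in the sense of~\cite[Definition~2.5]{fk} requires that, for some jet~$\mathfrak{v}$, the integrals of
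\[ f(x)\, \L\big( F(x), y \big) - \L(x,y) - \nabla_{1,\mathfrak{v}} \L(x,y) \]
over~$\Omega \times (N \setminus \Omega)$ and over~$(N \setminus \Omega) \times \Omega$ tend to zero as~$\Omega \nearrow N$. For~$\mathfrak{v} = (f-1, \tau \partial_v)$, which acts on the first argument as~$\nabla_{1,\mathfrak{v}} = f-1 + \tau \partial_v$, this function equals~$f(x)\, P(F(x),y)$. It is integrable over~$N \times N$. Hence~$\tmu$ is asymptotically flat, although its mass is negative.

The reason is that the proof of~\cite[Theorem~4.1]{fk} also linearizes the area~$\la \tmu|_{\tO}, \tmu|_{\tN \setminus \tO} \ra$, in which both arguments of~$\L$ are displaced. The above condition displaces only one argument at a time. The linearizability of the area must therefore be added to the hypotheses of that theorem.} \QEDrem
\end{Remark}

\subsection{A Translation Invariant Example}
The above Lagrangians are not translation invariant away from~$N$. We finally show, for~$\gamma=2$ on the lattice, that imposing this invariance does not improve the exponent. The slowly decaying field used here is analogous to the metrics of Denisov and Solov'ev~\cite{denisov}.

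\begin{Prp}
Let~$k \geq 3$ and~$p>2k/(k-2)$. There is a $\Z^k$-invariant Lagrangian of short range with a $\Z^k$-invariant vacuum which is stable and non-degenerate of order~$(2,p)$, but does not have the positive mass property.
\end{Prp}
\begin{proof}
Choose~$\alpha$ with~$k/p < \alpha < (k-2)/2$. Set~$A = k-1-\alpha$ and consider, for~$z \neq 0$, the matrix-valued function
\[ V'_{ab}(z) = |z|^{-\alpha} \Big( A\, \delta_{ab} + (\alpha + \eta)\, \frac{z_a z_b}{|z|^2} \Big) \:. \]
One computes that~$\dv V' = A \eta\, |z|^{-\alpha-2}\, z$ and
\[ V' \cdot \nabla \dv V' = A \eta\, \big( (k-1)(k-2-2\alpha) - \eta\, (\alpha+1) \big)\, |z|^{-2\alpha-2} \:. \]
We fix~$\eta>0$ so small that the coefficient is positive, and restrict~$V'$ to~$\Z^k$, with~$V'(0):=0$. Let~$H' = \dv^* \dv$, where now~$\dv$ is formed with forward differences. By Taylor's formula,
\[ V'_i \cdot (H' V')_i = -c\, |i|^{-2\alpha-2} + O \big( |i|^{-2\alpha-3} \big) \qquad \text{with~$c>0$}\:. \]
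Since~$2\alpha+2<k$, these numbers sum to~$-\infty$. We set~$V''_i := (-V'_i \cdot (H'V')_i)^{1/2}$ outside a large ball and~$V''_i := 0$ inside. With~$V := (V', V'')$ and~$H := H' \oplus 1$, the sequence~$y_i := V_i \cdot (H V)_i$ has finite support and a negative sum. Moreover, $V \in \ell^p$.

Let~$L_0$ be a non-negative, symmetric, translation invariant and strictly diagonally dominant matrix of finite range which is positive wherever~$H_{ij} \neq 0$. On the product~$\G$ of~$\Z^k$ with the open ball of radius three in~$\R^{k \times k} \oplus \R$, we set
\[ \L \big( (i,v), (j,v') \big) := L_0(i,j) + \varepsilon\, v \cdot H_{ij}\, v' + \delta_{ij}\, |v-v'|^p \:, \]
with~$\varepsilon>0$ so small that~$\L \geq 0$. The first two terms are positive semi-definite, and the last is non-negative. As in Lemma~\ref{lemmaex}, the counting measure~$\mu$ on~$\Z^k \times \{0\}$ is a vacuum, with~$\ell = |v|^p$. It is stable and non-degenerate of order~$(2,p)$.

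For small~$t>0$, the implicit function theorem in~$\ell^\infty$ gives~$f = 1 + O(t^2)$ with~$f_i\, (L_0(f-1))_i = -\varepsilon t^2\, y_i$. Let~$v_i := t V_i/f_i$ and~$\tmu := \sum_i f_i\, \delta_{(i,v_i)}$. Then
\[ \tl(i,v) = -\varepsilon t^2\, \frac{y_i}{f_i} + \varepsilon t\, v \cdot (HV)_i + f_i\, |v - v_i|^p \:. \]
This function vanishes at~$v=v_i$, so that~\eqref{scalarEL} holds. Since~$V \in \ell^p$, the measures are asymptotically close. By~\eqref{mass}, the total mass equals~$\varepsilon t^2 \sum_i y_i/f_i$, which is negative for small~$t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{afs} A.~Adriani, F.~Fischer and A.G.~Setti, {\em Characterizations of $p$-parabolicity on graphs}, arXiv:2507.13696 (2025).
\bibitem{agmon} S.~Agmon, {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.
\bibitem{barlow} M.T.~Barlow, {\em On the Liouville property for divergence form operators}, Canad. J. Math. {\bf 50} (1998), 487--496.
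\bibitem{bartnik} R.~Bartnik, {\em New definition of quasilocal mass}, Phys. Rev. Lett. {\bf 62} (1989), 2346--2348.
\bibitem{bcn} H.~Berestycki, L.~Caffarelli and L.~Nirenberg, {\em Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 25} (1997), 69--94.
\bibitem{denisov} V.I.~Denisov and V.O.~Solov'ev, {\em The energy determined in general relativity on the basis of the traditional Hamiltonian approach does not have physical meaning}, Theoret. and Math. Phys. {\bf 56} (1983), 832--841.
\bibitem{continuum} F.~Finster, {\em Causal variational principles on measure spaces}, J. Reine Angew. Math. {\bf 646} (2010), 141--194.
\bibitem{positive} F.~Finster, {\em Positive functionals induced by minimizers of causal variational principles}, arXiv:1708.07817, Vietnam J. Math. {\bf 47} (2019), 23--37.
\bibitem{iso} F.~Finster, F.~Gmeineder and M.~Kraus, {\em The isoperimetric flow and synthetic scalar curvature for causal variational principles}, arXiv:2611.14265 (2026).
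\bibitem{fk} F.~Finster and N.~Kamran, {\em A positive quasilocal mass for causal variational principles}, arXiv:2310.07544, Calc. Var. Partial Differential Equations {\bf 64} (2025), no.~91. Statements are cited from the arXiv version.
\bibitem{jet} F.~Finster and J.~Kleiner, {\em A Hamiltonian formulation of causal variational principles}, arXiv:1612.07192, Calc. Var. Partial Differential Equations {\bf 56} (2017), no.~73.
\bibitem{pmt} F.~Finster and A.~Platzer, {\em A positive mass theorem for static causal fermion systems}, arXiv:1912.12995, Adv. Theor. Math. Phys. {\bf 25} (2021), 1735--1818.
\bibitem{hormander} L.~H\"ormander, {\em The Analysis of Linear Partial Differential Operators I}, second ed., Springer, 1990.
\bibitem{liebyau} E.H.~Lieb and H.-T.~Yau, {\em The stability and instability of relativistic matter}, Comm. Math. Phys. {\bf 118} (1988), 177--213.
\bibitem{maeda} F.-Y.~Maeda, {\em A remark on the parabolic index of infinite networks}, Hiroshima Math. J. {\bf 7} (1977), 147--152.
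\bibitem{yamasaki} M.~Yamasaki, {\em Parabolic and hyperbolic infinite networks}, Hiroshima Math. J. {\bf 7} (1977), 135--146.
\end{thebibliography}

\end{document}
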